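\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1.15in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[vlined,ruled,algo2e]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\Cscr{\mathcal{C}}
\def\Lscr{\mathcal{L}}
\def\Wscr{\mathcal{W}}
\newcommand{\symdiff}{\bigtriangleup}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\OPT}{\mathrm{OPT}}
\def\cupp{\stackrel{.}{\cup}}

\title{Approximating $T$-tours within a factor of $1.514$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A $T$-tour in a graph is a multiset of edges that connects all vertices and has odd degree exactly at the vertices of $T$.
Finding a cheapest $T$-tour includes TSP and Path TSP as special cases.

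We give a deterministic $1.514$-approximation algorithm for arbitrary $T$, and we prove that the standard LP relaxation has integrality ratio at most $\frac{26}{17}<1.53$.
For both quantities the best previous bound was $\frac{11}{7}>1.571$ (Traub~[2020]).
Half-integral LP solutions are rounded within a factor of $\frac32$, which is best possible.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a connected graph with edge costs $c:E\to\mathbb{Q}_{\ge0}$.
The traveling salesman problem (TSP) asks for a cheapest closed walk through all vertices.
Christofides~\cite{Chr76} and Serdyukov~\cite{Ser78} obtained a $\frac32$-approximation by correcting the degree parities of a minimum spanning tree, and Wolsey~\cite{Wol80} showed that this factor also holds relative to the standard LP relaxation.
Karlin, Klein, and Oveis Gharan~\cite{KarKO21} lowered the approximation ratio by a tiny constant.

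In the Path TSP the walk has two given, distinct endpoints.
Here the approach of Christofides yields only the ratio $\frac53$~\cite{Hoo91}.
Starting with An, Kleinberg, and Shmoys~\cite{AnKS15}, the upper bound on the integrality ratio was reduced to $\frac85$ by Seb\H{o}~\cite{Seb13}, to $1.566$ by Gottschalk and Vygen~\cite{GotV18}, to $\frac{26}{17}$ by Seb\H{o} and van~Zuylen~\cite{SebvZ19}, and to $1.5273$ in~\cite{TraV19b,Zho20}.
Recently Li~\cite{Li26} proved that the integrality ratio is exactly $\frac32$.
If one compares with an optimum solution instead of the LP, dynamic programming gives the ratio $\frac32$~\cite{TraV19a,Zen19} and even an almost lossless reduction to TSP~\cite{TraVZ22}.

The subject of this paper is a common generalization of the two problems.
For a multiset $H$ of edges, let $\odd(H)$ be the set of vertices of odd degree in $(V,H)$.
Given $T\subseteq V$ with $|T|$ even, we call $H$ a \emph{$T$-tour} if $(V,H)$ is connected and $\odd(H)=T$.
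The \emph{$T$-tour problem} asks for a $T$-tour of minimum cost, and we denote this cost by $\OPT$.
For $T=\emptyset$ and $|T|=2$ we recover TSP and Path TSP.

Less is known for general $T$.
Cheriyan, Friggstad, and Gao~\cite{CheFG15} proved the ratio $\frac{13}{8}$, Seb\H{o}~\cite{Seb13} proved $\frac85$, and Traub~\cite{Tra20} proved $\frac{11}{7}$, each relative to the LP.
To our knowledge, $\frac{11}{7}$ has remained the best bound on both the approximation ratio and the integrality ratio.
The factor $\frac32$ is known for unit edge costs~\cite{SebV14}, and it can be beaten slightly when $|T|$ is constant~\cite{TraVZ22,KarKO21}.
The stronger results on Path TSP exploit that the cuts of LP value less than $2$ form a chain, and for $|T|\ge4$ this is no longer true.

We prove two improvements.
First, every feasible solution $x$ of the standard relaxation can be rounded in polynomial time to a $T$-tour of cost at most $\frac{26}{17}c(x)$ (Theorem~\ref{thm:lp}).
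So the bound of Seb\H{o} and van~Zuylen holds for all $T$.
For half-integral $x$ the same method gives the optimal factor $\frac32$ (Theorem~\ref{thm:half}).
Second, there is a polynomial-time algorithm that finds a $T$-tour of cost at most $1.514\cdot\OPT$ (Theorem~\ref{thm:main}).
All algorithms are deterministic.

We do not reach $\frac32$ in general.
The integrality ratio is now known to lie between $\frac32$ and $\frac{26}{17}$.
In Section~\ref{sect:gap} we show that an upper bound of $\frac32$ would imply a strengthening of Wolsey's theorem for the ordinary TSP.

\section{The LP relaxation and lonely edge deletion}\label{sect:prelim}

Let $n:=|V|\ge2$.
A \emph{cut} is the set $\delta(U)$ of edges leaving a set $\emptyset\ne U\subsetneq V$.
For $Q\subseteq V$ of even cardinality, $\delta(U)$ is a \emph{$Q$-cut} if $|U\cap Q|$ is odd, and a \emph{$Q$-join} is a set $J\subseteq E$ with $\odd(J)=Q$.
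Edges of multisets are counted with multiplicity.
We write $\chi^H$ for the incidence vector of $H$, and we identify spanning trees with their edge sets.
Since $|H\cap\delta(U)|\equiv|U\cap\odd(H)| \pmod 2$, every $T$-tour has an odd number of edges in every $T$-cut.
For the same reason, for every $F\subseteq E$,
\begin{equation}\label{eq:parity}
 \text{a $T$-cut $C$ is an $(\odd(F)\symdiff T)$-cut if and only if $|F\cap C|$ is even.}
\end{equation}

For a partition $\Wscr$ of $V$, let $\delta(\Wscr)$ be the set of edges between different parts.
The standard relaxation of the $T$-tour problem is
\begin{equation}\label{eq:lp}
\begin{aligned}
 \min\ c(x)\quad\text{s.t.}\qquad
 x(C)&\ge 2 &&\text{for every cut $C$ that is not a $T$-cut,}\\
 x(\delta(\Wscr))&\ge|\Wscr|-1 &&\text{for every partition $\Wscr$ of $V$,}\\
 x&\ge0.
\end{aligned}
\end{equation}
Its constraints can be separated in polynomial time, so the LP can be solved in polynomial time (see~\cite{BarC87} and \cite[Section~2]{Tra20}).
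Note that every feasible $x$ satisfies $x(C)\ge1$ for all cuts $C$.
We use two classical facts.
\begin{itemize}
\item[(F1)] A nonnegative vector that satisfies the partition constraints dominates a convex combination of incidence vectors of spanning trees \cite[Section~50.5]{Sch03}.
So if $x$ is feasible and $w\ge0$, a spanning tree $S$ of minimum $w$-weight has $w(S)\le w(x)$.
\item[(F2)] Let $w,y\in\mathbb{R}^E_{\ge0}$ and suppose that $y(C)\ge1$ for every $Q$-cut $C$.
Then a $Q$-join of minimum $w$-weight has weight at most $w(y)$, and it can be found in polynomial time~\cite{EdmJ73}.
\end{itemize}
For $Q=\odd(F)\symdiff T$, a vector $y$ as in (F2) is called a \emph{parity correction vector} for $F$.

Fix a feasible solution $x$.
A cut $C$ is \emph{narrow} if $x(C)<2$.
Narrow cuts are $T$-cuts, and they are the only reason why $\frac12x$ may fail to be a parity correction vector.
A narrow cut $C$ is \emph{lonely} for a spanning tree $S$ if $S\cap C$ consists of a single edge, which we denote by $\ell_C$ and also call lonely.
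In this case $C$ is the cut between the two components of $S\setminus\{\ell_C\}$.
Hence different lonely cuts have different lonely edges, and
\begin{equation}\label{eq:fundamental}
 e\in C\quad\Longleftrightarrow\quad\text{$\ell_C$ lies on the path in $S$ between the endpoints of $e$.}
\end{equation}

Seb\H{o} and van~Zuylen~\cite{SebvZ19} delete the lonely edges before correcting parity.
By~\eqref{eq:parity} the join must then cross each lonely cut, so it restores part of the lost connectivity.
The rest is restored by doubled edges, and this is expensive if an edge of the join crosses several lonely cuts.
The delicate point is the weight that has to be added to the parity correction vector on the narrow cuts that are not lonely, because this weight may cause reconnection cost, too.
For $|T|=2$, it is controlled in~\cite{SebvZ19} by a structure theorem of~\cite{GotV18}, which is false for $|T|\ge4$.
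Traub~\cite{Tra20} avoids the difficulty by using only $x$ and edges of the tree itself in the parity correction vector for the forest.

\section{Outline of our approach}\label{sect:outline}

Throughout, $x$ is a rational feasible solution of~\eqref{eq:lp}, and $\beta>0$ and $\gamma\ge0$ are rational constants with
\[
 2\beta+\gamma=1.
\]
As in~\cite{AnKS15}, our parity correction vector for a tree $S$ starts from $\beta x+\gamma\chi^S$.
This vector has value at least $1$ on all cuts that are not narrow, and at least $\beta x(C)+2\gamma$ on a narrow cut $C$ that is not lonely.
We supply the missing weight by a single vector $z$, chosen before the tree.
It is constructed by the greedy rule that Li~\cite[Lemma~3.2]{Li26} uses for $|T|=2$ and $\gamma=0$.

\begin{lemma}\label{lemma:raise}
In polynomial time we can compute a vector $z\in\mathbb{Q}^E_{\ge0}$, a set $\Cscr$ of cuts, and a bijection $C\mapsto e_C$ from $\Cscr$ to $\{e\in E: z_e>0\}$ such that
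\begin{itemize}
\item[\rm(a)] $\beta x(C)+z(C)\ge1-2\gamma$ for every cut $C$, and
\item[\rm(b)] for $C\in\Cscr$, equality holds in {\rm(a)} and $e_C$ is a cheapest edge of $C$.
\end{itemize}
\end{lemma}
\begin{proof}
Number the edges such that $c(e_1)\le\dots\le c(e_m)$.
Let $\Cscr_i$ be the set of cuts that contain $e_i$ but none of $e_1,\dots,e_{i-1}$.
Every cut belongs to exactly one $\Cscr_i$.
Start with $z=0$.
For $i=m,\dots,1$, raise $z_{e_i}$ to the least nonnegative value for which all cuts in $\Cscr_i$ satisfy (a).
If this value is positive, choose a cut $C\in\Cscr_i$ that now satisfies (a) with equality, add it to $\Cscr$, and set $e_C:=e_i$.
Later steps do not change $z$ on any cut in $\Cscr_i$, so (a) and (b) hold at the end.

To carry out step $i$, contract $e_1,\dots,e_{i-1}$.
If the endpoints of $e_i$ are still distinct, compute a minimum cut between them with capacities $\beta x+z$; otherwise $\Cscr_i$ is empty.
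The entries of $z$ are at most $1$, and a common denominator of $\gamma$ and the entries of $\beta x$ is also a denominator for them.
So the running time is polynomial.
\end{proof}

We call the elements of $\Cscr$ \emph{witness cuts} and write $\zeta_C:=z_{e_C}>0$.
Thus $c(z)=\sum_{C\in\Cscr}\zeta_C\,c(e_C)$.
By (b) we have $\zeta_C\le z(C)=1-2\gamma-\beta x(C)$, that is,
\begin{equation}\label{eq:witness_narrow}
 \zeta_C+\gamma\ \le\ \beta\,(2-x(C))\qquad\text{for all }C\in\Cscr.
\end{equation}
In particular, witness cuts are narrow and hence $T$-cuts.
For a spanning tree $S$ let
\[
 \Lscr_S:=\{C\in\Cscr:|S\cap C|=1\},\qquad L_S:=\{\ell_C:C\in\Lscr_S\},\qquad F_S:=S\setminus L_S.
\]
We turn $S$ into a $T$-tour by the procedure of~\cite{SebvZ19,Tra20}, with one change: a lonely edge is deleted only if its cut is a witness cut.

\medskip
\begin{algorithm2e}[H]
\vspace*{1mm}
\begin{enumerate}\itemsep0pt
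\item For every edge $e$ let
\[
 c^S(e):=c(e)+2\Big(\sum_{C\in\Lscr_S:\,e\in C}c(\ell_C)-\max_{C\in\Lscr_S:\,e\in C}c(\ell_C)\Big),\qquad \max\emptyset:=0.
\]
\item Find an $(\odd(F_S)\symdiff T)$-join $J$ minimizing $c^S(J)$.
\item Find a cheapest set $R\subseteq E$ for which $(V,F_S\cup J\cup R)$ is connected.
\item Return the $T$-tour $F_S\cupp J\cupp R\cupp R$.
\end{enumerate}
\vspace*{-2mm}
\caption{Completing a spanning tree $S$ to a $T$-tour\label{algo:complete}}
\end{algorithm2e}
\medskip

Both main results rest on the following bound.
Define the \emph{reward} of $C\in\Cscr$ as
\[
 r_C:=2\,(\zeta_C+\gamma)\,c(e_C),
\]
and write $r(\Lscr_S):=\sum_{C\in\Lscr_S}r_C$.

\begin{lemma}\label{lemma:key}
For every spanning tree $S$, the $T$-tour returned by Algorithm~\ref{algo:complete} costs at most
\[
 (1+\gamma)\,c(S)+\beta\,c(x)+c(z)-r(\Lscr_S).
\]
\end{lemma}

The reason is that the \emph{total} value of $\beta x+z$ on a witness cut is fixed by Lemma~\ref{lemma:raise}(b).
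This limits the reconnection cost at the cut, no matter how many edges of the support of $z$ cross it.
Moreover, each witness cut has a private share $\zeta_C$ of $z$ that helps to reconnect it.
That the added weight can pay for itself through connectivity is also central to~\cite{Li26}.
The accounting there follows the chain of narrow cuts, whereas ours needs no structure on the narrow cuts.

It remains to find a cheap tree whose rewards pay for $c(z)$.
If $x$ is written as a convex combination of trees, a witness cut $C$ is lonely in a fraction of at least $2-x(C)$ of them.
This leads to the ratio $\frac{26}{17}$ in Section~\ref{sect:lp}.
If $x$ is a convex combination of $T$-tours, more is true.
A $T$-tour has either one edge or at least three edges in $C$, so the fraction of those with one edge is at least
\[
 p_C:=\tfrac12\,(3-x(C))\ \in\ (\tfrac12,1].
\]
The same dichotomy underlies the dynamic programs for Path TSP~\cite{TraV19a,Zen19}, but we exploit it by local search.
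In Section~\ref{sect:local} we either find a tree that does as well as if every $C\in\Cscr$ were lonely with probability $p_C^2$, or separate $x$ from the convex hull of all $T$-tours.
The gain is largest for $x(C)$ close to $2$, where $2-x(C)$ tends to $0$ but $p_C^2>\frac14$.
Section~\ref{sect:overall} combines this with the ellipsoid method.

\section{Deleting lonely edges of witness cuts}\label{sect:key}

This section contains the proof of Lemma~\ref{lemma:key}.
Fix a spanning tree $S$.
The first step is taken from~\cite{SebvZ19,Tra20}, and we include the short argument.

\begin{lemma}\label{lemma:reconnect}
The sets $J$ and $R$ in Algorithm~\ref{algo:complete} satisfy $c(J)+2c(R)\le c^S(J)$.
\end{lemma}
\begin{proof}
For $e\in J$ let $P_e$ be the path in $S$ between the endpoints of $e$.
By~\eqref{eq:fundamental} we have $P_e\cap L_S=\{\ell_C:e\in C\in\Lscr_S\}$.
Let $R_e$ consist of these edges except for one most expensive one, and let $R':=\bigcup_{e\in J}R_e$.
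Then $c(J)+2c(R')\le c^S(J)$.
So it suffices to show that the endpoints of every edge $\ell_C\in L_S\setminus R'$ are connected in $F_S\cup J\cup R'$.

The cut $C$ is a $T$-cut disjoint from $F_S$, so by~\eqref{eq:parity} it contains an edge $e\in J$.
Then $\ell_C\in P_e$, and $\ell_C$ is the one edge of $P_e\cap L_S$ that is missing from $R_e$.
Hence $P_e\setminus\{\ell_C\}\subseteq F_S\cup R'$, and together with $e$ these edges connect the endpoints of $\ell_C$.
\end{proof}

To bound $c^S(J)$ we use the vector
\[
 y^S:=\beta x+z+\gamma\chi^S+\gamma\chi^{L_S}.
\]

\begin{lemma}\label{lemma:correction}
We have $y^S(C)\ge1$ for every $(\odd(F_S)\symdiff T)$-cut $C$.
\end{lemma}
\begin{proof}
If $C$ is not narrow, then $y^S(C)\ge2\beta+\gamma=1$.
So let $C$ be narrow.
By~\eqref{eq:parity}, $|F_S\cap C|$ is even.
Therefore either $|S\cap C|\ge2$, or the only edge of $S\cap C$ belongs to $L_S$.
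In both cases $|S\cap C|+|L_S\cap C|\ge2$, and Lemma~\ref{lemma:raise}(a) gives $y^S(C)\ge(1-2\gamma)+2\gamma=1$.
\end{proof}

The next lemma extends the Hall-type argument of~\cite{SebvZ19} (see also~\cite{Tra20}) from $x$ to $\beta x+z$.

\begin{lemma}\label{lemma:hall}
We have $c^S(y^S)-c(y^S)\le2\sum_{C\in\Lscr_S}(\beta-\gamma-\zeta_C)\,c(\ell_C)$.
\end{lemma}
\begin{proof}
Let $\Lscr'\subseteq\Lscr_S$, and let $\Wscr$ be the partition of $V$ into the $|\Lscr'|+1$ components of $S\setminus\{\ell_C:C\in\Lscr'\}$.
By~\eqref{eq:fundamental}, every edge of $\delta(\Wscr)$ lies in a cut of $\Lscr'$.
Thus
\[
 x\Big(\bigcup_{C\in\Lscr'}C\Big)\ \ge\ x(\delta(\Wscr))\ \ge\ |\Lscr'|.
\]
By the fractional version of Hall's theorem, there are numbers $f(e,C)\ge0$ for the pairs $e\in C\in\Lscr_S$ such that $\sum_Cf(e,C)\le x_e$ for every edge $e$ and $\sum_ef(e,C)=1$ for every $C\in\Lscr_S$.
For the same pairs define
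\[
 g(e,C):=\begin{cases}\beta f(e,C)+\zeta_C&\text{if }e=e_C,\\ \beta f(e,C)&\text{otherwise,}\end{cases}
\]
and let $q:=\beta x+z$.
Then $\sum_eg(e,C)=\beta+\zeta_C$ for every $C\in\Lscr_S$.
Since the map $C\mapsto e_C$ is injective, we also have $\sum_Cg(e,C)\le q_e$ for every edge $e$.
This implies
\[
 q_e\cdot\max_{C\in\Lscr_S:\,e\in C}c(\ell_C)\ \ge\ \sum_{C\in\Lscr_S:\,e\in C}g(e,C)\,c(\ell_C).
\]
An edge of $S$ lies in at most one cut of $\Lscr_S$, so $c^S$ and $c$ agree on $S$.
Therefore
\begin{align*}
 c^S(y^S)-c(y^S)\ =\ c^S(q)-c(q)
 \ &\le\ 2\sum_{e\in E}\ \sum_{C\in\Lscr_S:\,e\in C}\big(q_e-g(e,C)\big)\,c(\ell_C)\\
 &=\ 2\sum_{C\in\Lscr_S}\big(q(C)-\beta-\zeta_C\big)\,c(\ell_C).
\end{align*}
Finally, $q(C)=1-2\gamma=2\beta-\gamma$ for $C\in\Lscr_S$ by Lemma~\ref{lemma:raise}(b).
\end{proof}

We can now prove Lemma~\ref{lemma:key}.
By Lemmas~\ref{lemma:reconnect} and~\ref{lemma:correction} and (F2), the returned $T$-tour costs at most $c(S)-c(L_S)+c^S(y^S)$.
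By Lemma~\ref{lemma:hall} this is at most
\[
 (1+\gamma)\,c(S)+\beta\,c(x)+c(z)+\sum_{C\in\Lscr_S}\big(-1+\gamma+2(\beta-\gamma-\zeta_C)\big)\,c(\ell_C).
\]
As $2\beta+\gamma=1$, the coefficient of $c(\ell_C)$ equals $-2(\zeta_C+\gamma)$.
Moreover, $c(\ell_C)\ge c(e_C)$ because $e_C$ is a cheapest edge of $C$.
So the last sum is at most $-r(\Lscr_S)$, and Lemma~\ref{lemma:key} follows.

\section{Bounding the integrality ratio}\label{sect:lp}

For the bound relative to the LP, one spanning tree computation suffices.

\begin{theorem}\label{thm:lp}
Given a feasible solution $x$ of~\eqref{eq:lp}, one can compute a $T$-tour of cost at most $\frac{26}{17}c(x)$ in polynomial time.
In particular, the integrality ratio of~\eqref{eq:lp} is at most $\frac{26}{17}$.
\end{theorem}
\begin{proof}
Let $S$ be a minimum spanning tree for the weights $w:=(1+\gamma)c+\sum_{C\in\Cscr}r_C\chi^C$.
It has one edge in each cut of $\Lscr_S$ and at least two edges in every other witness cut.
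With (F1) we get
\[
 (1+\gamma)\,c(S)+2\sum_{C\in\Cscr}r_C-r(\Lscr_S)\ \le\ w(S)\ \le\ w(x)\ =\ (1+\gamma)\,c(x)+\sum_{C\in\Cscr}r_C\,x(C).
\]
Apply Algorithm~\ref{algo:complete} to $S$.
By Lemma~\ref{lemma:key} and $1+\gamma+\beta=2-\beta$, the resulting $T$-tour costs at most
\begin{equation}\label{eq:lp_bound}
 (2-\beta)\,c(x)+\sum_{C\in\Cscr}\Big(\zeta_C-2(\zeta_C+\gamma)(2-x(C))\Big)\,c(e_C).
\end{equation}
We choose $\beta=\frac8{17}$ and $\gamma=\frac1{17}$.
Then~\eqref{eq:witness_narrow} yields
\[
 2(\zeta_C+\gamma)(2-x(C))\ \ge\ \frac{2(\zeta_C+\gamma)^2}{\beta}\ \ge\ \frac{8\gamma\,\zeta_C}{\beta}\ =\ \zeta_C .
\]
So no term of the sum in~\eqref{eq:lp_bound} is positive, and $2-\beta=\frac{26}{17}$.
\end{proof}

The next statement generalizes an observation of~\cite{SebvZ19} on Path TSP.

\begin{theorem}\label{thm:half}
Let $x$ be a feasible solution of~\eqref{eq:lp} such that no cut $C$ has $\frac32<x(C)<2$, for example a half-integral solution.
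Then one can compute a $T$-tour of cost at most $\frac32c(x)$ in polynomial time.
\end{theorem}
\begin{proof}
Use~\eqref{eq:lp_bound} with $\beta=\frac12$ and $\gamma=0$.
Every witness cut has $2-x(C)\ge\frac12$, so again no term of the sum is positive.
\end{proof}

A well-known example shows that the factor $\frac32$ cannot be improved, even for integral $x$.
Let $G$ be a cycle with $2k$ edges of unit cost, and let $T$ consist of two opposite vertices.
The all-ones vector is feasible and has cost $2k$.
A $T$-tour has odd multiplicities on one half of the cycle and even multiplicities on the other, and it omits at most one edge.
So it costs at least $3k-2$.

\section{Finding lonely cuts by local search}\label{sect:local}

We now prove the following alternative.

\begin{lemma}\label{lemma:round_or_cut}
Fix a rational $\epsilon>0$.
Given a feasible solution $x$ of~\eqref{eq:lp}, we can compute in polynomial time either a spanning tree $S$ with
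\begin{equation}\label{eq:good_tree}
 (1+\gamma)\,c(S)-r(\Lscr_S)\ \le\ (1+\gamma+\epsilon)\,c(x)-\sum_{C\in\Cscr}p_C^2\,r_C,
\end{equation}
or a vector $w\in\mathbb{Q}^E$ with $w(H)>w(x)$ for every $T$-tour $H$.
\end{lemma}

Our local search is non-oblivious in the sense of~\cite{KhaMSV98} (see also~\cite{FilW14}): it is guided by a potential that differs from the left-hand side of~\eqref{eq:good_tree}.
For $C\in\Cscr$, $t\ge0$, and a spanning tree $S$, let
\[
 \varphi_C(t):=\tfrac12\big(p_C\,t+\min\{t,2\}\big)
 \qquad\text{and}\qquad
 \Phi(S):=(1+\gamma)\,c(S)+\sum_{C\in\Cscr}r_C\,\varphi_C(|S\cap C|).
\]
A \emph{neighbor} of $S$ is a spanning tree that arises from $S$ by exchanging one edge.

\medskip
\begin{algorithm2e}[H]
\vspace*{1mm}
\begin{enumerate}\itemsep0pt
\item Let $S$ be a minimum spanning tree with respect to $c$.
\item While $S$ has a neighbor $S'$ with $\Phi(S')<\Phi(S)-\frac{\epsilon}{n}c(x)$, replace $S$ by $S'$.
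\item Return $S$.
\end{enumerate}
\vspace*{-2mm}
\caption{Local search for lonely witness cuts\label{algo:local}}
\end{algorithm2e}
\medskip

To bound the running time, note that $r_C\le c(e_C)\le c(x)$ by~\eqref{eq:witness_narrow}, $\beta\le\frac12$, and $x(C)\ge1$.
Furthermore, $|\Cscr|\le|E|$ and $\varphi_C(|S\cap C|)\le n$.
So the initial potential is at most $(2+n|E|)\,c(x)$ by (F1).
Since $\Phi\ge0$, there are $O(n^2|E|/\epsilon)$ iterations.

From now on let $S$ be the output of Algorithm~\ref{algo:local}.
For $C\in\Cscr$ define
\[
 \sigma_C:=\begin{cases}
 \frac12(1+p_C)&\text{if }|S\cap C|=1,\\[1mm]
 \frac14(1+2p_C)&\text{if }|S\cap C|=2,\\[1mm]
 \frac12p_C&\text{if }|S\cap C|\ge3.
 \end{cases}
\]
Let $H$ be an arbitrary $T$-tour, and let $S^*$ be a spanning tree contained in $H$.
By Brualdi's exchange theorem~\cite{Bru69}, we can write $S^*\setminus S=\{a_1,\dots,a_k\}$ and $S\setminus S^*=\{b_1,\dots,b_k\}$ such that $S_i:=(S\setminus\{b_i\})\cup\{a_i\}$ is a spanning tree for every $i$.
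Observe that
\begin{equation}\label{eq:exchange}
 \sum_{i=1}^k\big(\chi^{S_i}-\chi^S\big)\ =\ \chi^{S^*}-\chi^S\ \le\ \chi^H-\chi^S .
\end{equation}
We first bound the effect of these exchanges on a single witness cut.
Below, $[C\in\Lscr_S]$ is $1$ if $C\in\Lscr_S$ and $0$ otherwise.

\begin{lemma}\label{lemma:one_cut}
For every $C\in\Cscr$ we have
\[
 \sum_{i=1}^k\Big(\varphi_C(|S_i\cap C|)-\varphi_C(|S\cap C|)\Big)\ \le\ [C\in\Lscr_S]-p_C^2+\sigma_C\big(|H\cap C|-x(C)\big).
\]
\end{lemma}
\begin{proof}
Write $p:=p_C$, $d:=|S\cap C|$, and $h:=|H\cap C|$, and let $\Delta$ denote the left-hand side.
Recall that $x(C)=3-2p$.
The function $\varphi_C$ is concave, with slope $\frac12(1+p)$ on $[0,2]$ and slope $\frac12p$ on $[2,\infty)$.
Hence $\varphi_C(t)-\varphi_C(d)\le s\,(t-d)$ for all $t\ge0$, where we may take $s=\frac12(1+p)$ if $d\le2$, and $s=\frac12p$ if $d\ge2$.
For each such $s$, \eqref{eq:exchange} gives
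\[
 \Delta\le s\,(h-d).
\]
\emph{Case 1:} $d=1$.
Then $\Delta\le\frac12(1+p)(h-1)=1-p^2+\frac12(1+p)(h-x(C))$.\\[1mm]
\emph{Case 2:} $d\ge3$.
Then $\Delta\le\frac12p\,(h-3)=-p^2+\frac12p\,(h-x(C))$.\\[1mm]
\emph{Case 3:} $d=2$.
The right-hand side of the claimed inequality is
\[
 -p^2+\tfrac14(1+2p)(h-3+2p)\ =\ \tfrac12p+\tfrac14(1+2p)(h-3).
\]
Because $C$ is a $T$-cut, $h$ is odd.
If $h=1$, this expression equals $-\frac12(1+p)$, and we take $s=\frac12(1+p)$.
If $h\ge3$, it is at least $\frac12p\,(h-2)$, and we take $s=\frac12p$.
\end{proof}

We now prove Lemma~\ref{lemma:round_or_cut}.
Let $w:=(1+\gamma)c+\sum_{C\in\Cscr}r_C\sigma_C\chi^C$, and note that $w$ does not depend on $H$.
The algorithm stopped at $S$ and $k\le n$, so $\sum_i(\Phi(S_i)-\Phi(S))\ge-\epsilon\,c(x)$.
Together with~\eqref{eq:exchange} and Lemma~\ref{lemma:one_cut} this gives
\begin{align*}
 0\ &\le\ \epsilon\,c(x)+(1+\gamma)\big(c(H)-c(S)\big)+r(\Lscr_S)+\sum_{C\in\Cscr}r_C\Big(\sigma_C\big(|H\cap C|-x(C)\big)-p_C^2\Big)\\
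 &=\ w(H)-w(x)+\Big((1+\gamma+\epsilon)\,c(x)-\sum_{C\in\Cscr}p_C^2\,r_C-(1+\gamma)\,c(S)+r(\Lscr_S)\Big).
\end{align*}
If $S$ satisfies~\eqref{eq:good_tree}, we return $S$.
Otherwise the last bracket is negative.
Then $w(H)>w(x)$ for every $T$-tour $H$, and we return $w$.
This proves Lemma~\ref{lemma:round_or_cut}.

\section{Proof of the approximation ratio}\label{sect:overall}

The last step is a round-or-cut argument as introduced in~\cite{CarFLP00}.
It relies on the following form of the ellipsoid method \cite[Section~6.4]{GroLS88}.
Suppose that a rational polytope is given by a separation oracle and a bound on the encoding length of its vertices.
Then one can find a point in the polytope, or decide that it is empty, in oracle-polynomial time.

\begin{theorem}\label{thm:main}
There is a deterministic polynomial-time algorithm that, for every instance of the $T$-tour problem, returns a $T$-tour of cost at most $1.514\cdot\OPT$.
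\end{theorem}
\begin{proof}
Set $\beta:=\frac{35}{72}$, $\gamma:=\frac1{36}$, and $\epsilon:=10^{-4}$.
We first show that a tree $S$ satisfying~\eqref{eq:good_tree} yields a good $T$-tour.
By Lemma~\ref{lemma:key}, Algorithm~\ref{algo:complete} turns $S$ into a $T$-tour of cost at most
\begin{equation}\label{eq:final_bound}
 (2-\beta+\epsilon)\,c(x)+\sum_{C\in\Cscr}\Big(\zeta_C-2(\zeta_C+\gamma)\,p_C^2\Big)\,c(e_C).
\end{equation}
Fix $C\in\Cscr$ and let $v:=(\zeta_C+\gamma)/\beta>0$.
By~\eqref{eq:witness_narrow} we have $p_C\ge\frac12(1+v)$, and so
\[
 \zeta_C-2(\zeta_C+\gamma)\,p_C^2\ \le\ \beta v-\gamma-\tfrac12\beta v(1+v)^2\ =\ \tfrac12\beta\,(v-2v^2-v^3)-\gamma.
\]
From $(v-\frac15)^2(v+\frac25)\ge0$ we get $v^3\ge\frac3{25}v-\frac2{125}$.
Therefore
\[
 v-2v^2-v^3\ \le\ \tfrac{22}{25}v-2v^2+\tfrac2{125}\ \le\ \tfrac18\big(\tfrac{22}{25}\big)^2+\tfrac2{125}\ =\ 0.1128\ <\ \tfrac4{35}\ =\ \tfrac{2\gamma}{\beta}.
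\]
So no term of the sum in~\eqref{eq:final_bound} is positive.
As $2-\beta+\epsilon=\frac{109}{72}+10^{-4}<1.514$, the $T$-tour costs at most $1.514\,c(x)$.

Now scale $c$ to be integral.
Some optimum $T$-tour uses each edge at most twice, because two out of three or more copies of an edge can be removed.
For an integer $B\ge0$, let $K_B$ be the convex hull of the incidence vectors of those $T$-tours that cost at most $B$ and use each edge at most twice.
Then $K_B\ne\emptyset$ if and only if $\OPT\le B$.

Consider the following routine for a point $x\in\mathbb{Q}^E$.
If $x$ violates $c(x)\le B$ or a constraint of~\eqref{eq:lp}, the violated inequality separates $x$ from $K_B$.
Otherwise we apply Lemma~\ref{lemma:round_or_cut}.
It either separates $x$ from $K_B$ or, as shown above, leads to a $T$-tour of cost at most $1.514\,B$.

We run the ellipsoid method for $K_B$ with this routine in place of a separation oracle, and we stop as soon as the routine finds a $T$-tour.
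All earlier answers are correct answers of a separation oracle for $K_B$, so the running time is polynomial.
If the ellipsoid method ends with a point of $K_B$, we call the routine on this point.
It cannot be separated, so we obtain a $T$-tour.
Hence in polynomial time we either find a $T$-tour of cost at most $1.514\,B$ or learn that $\OPT>B$.

Finally, binary search between $-1$ and $2c(E)$ gives an integer $B$ such that $\OPT>B-1$ and a $T$-tour of cost at most $1.514\,B$ has been found.
Since $\OPT$ is an integer, $B\le\OPT$.
\end{proof}

\section{The remaining gap}\label{sect:gap}

We do not know whether the integrality ratio of~\eqref{eq:lp} is $\frac32$, nor whether there is a $\frac32$-approximation algorithm.
Regarding the first question, we show that any upper bound for general $T$ also controls the parities of the edges in ordinary tours.

\begin{proposition}\label{prop:gap}
Suppose that the integrality ratio of~\eqref{eq:lp} is at most $\rho$ on all instances.
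Let $x\in[0,1]^E$ be feasible for~\eqref{eq:lp} with $T=\emptyset$.
Then there is a random $\emptyset$-tour $H$ such that every edge $e$ satisfies
\[
 \mathbb{E}\big[\chi^H_e\big]\le\rho\,x_e\qquad\text{and}\qquad\Pr\big[\chi^H_e\text{ is odd}\big]\le\rho-1 .
\]
\end{proposition}
\begin{proof}
It suffices to consider the finitely many $\emptyset$-tours that use each edge at most twice.
By LP duality, we have to find, for any $c,\pi\in\mathbb{Q}^E_{\ge0}$, an $\emptyset$-tour $H$ with
\begin{equation}\label{eq:dual}
 c(H)+\pi(\{e:\chi^H_e\text{ odd}\})\ \le\ \rho\,c(x)+(\rho-1)\,\pi(E).
\end{equation}
Let $k\ge2$.
Replace each edge $e=\{u_e,v_e\}$ by a path $P_e$ of $k$ edges from $u_e$ to a new vertex $t_e$, followed by an edge $e'=\{t_e,v_e\}$.
The edges of $P_e$ get cost $\pi_e/k$ and $x'$-value $1$.
The edge $e'$ gets cost $c(e)$ and $x'$-value $x_e$.
Let $T'$ be the symmetric difference of all sets $\{u_e,t_e\}$.

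We claim that $x'$ is feasible for~\eqref{eq:lp} in the new instance.
The partition constraints follow from (F1) by adding all paths $P_e$ to each tree.
Now consider a cut $\delta(U)$ with $|U\cap T'|$ even.
If $\emptyset\ne U\cap V\ne V$, then $x'(\delta(U))\ge x(\delta(U\cap V))\ge2$.
Otherwise we may assume that $U\cap V=\emptyset$.
If $U$ meets some $P_e$ without containing $t_e$, then $\delta(U)$ contains two edges of $P_e$.
If not, $U$ contains at least one and hence at least two of the vertices $t_e$, and $\delta(U)$ contains an edge of each of the corresponding paths.
This proves the claim.

So there is a $T'$-tour $H'$ of cost at most $\rho\,(c(x)+\pi(E))$.
Contracting the paths $P_e$ turns $H'$ into an $\emptyset$-tour $H$ in $G$.
If $e'$ has even multiplicity in $H'$, then all edges of $P_e$ have odd multiplicity, and they cost at least $\pi_e$.
Otherwise they all have even multiplicity and at most one is omitted, so they cost at least $2\pi_e(1-\frac1k)$.
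Thus $H$ satisfies~\eqref{eq:dual} up to an error of $\frac2k\pi(E)$.
Removing pairs of surplus copies and letting $k\to\infty$ completes the proof.
\end{proof}

For $\rho=\frac32$ the first inequality is Wolsey's theorem, but the second does not follow from its proof.
Suppose that we sample a tree $S$ with marginals $x$ and then a join with marginals $\beta x+\gamma\chi^S$.
Then $e$ has expected multiplicity $(2-\beta)x_e$, and it has odd multiplicity with probability $\beta x_e(3-2x_e)$.
For $x_e=\frac34$ this probability is $\frac98\beta$, and the minimum of $\max\{2-\beta,\,1+\frac98\beta\}$ is exactly $\frac{26}{17}$.
This computation is not a lower bound on the integrality ratio.
It does suggest that substantial further progress requires a different way of correcting parity.

\end{document}
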